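\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\p{\partial}
\def\T{\mathcal{T}}
\def\F{\mathcal{F}}
\def\H{\mathcal{H}}
\def\C{\mathcal{C}}
\def\K{\mathcal{K}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\newcommand{\n}[1]{\lVert#1\rVert}
\newcommand{\jb}[1]{\langle#1\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{Def}{Definition}

\title{Global existence, sharp lifespan and blow-up above the Glassey-type exponent for generalized Tricomi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the equation $u_{tt}-t^{2m}\Delta u=|u_t|^p$, Lai and Schiavone proved small data blow-up when $1<p\le p_T=1+\frac{2}{(m+1)(n-1)-m}$. They conjectured that this exponent and their lifespan estimates are optimal. We show that the answer depends on a second exponent,
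\[
p_R=\frac{n-1}{2}+\frac{(m-2)_+}{2(m+1)}.
\]
For $p>p_R$ we prove the conjecture without any symmetry assumption. For $p<p_R$, not an even integer, it fails for Lipschitz solutions. For odd $p$ and large $n$, arbitrarily small smooth data produce a blow-up through which not even a weak solution continues, although $p>p_T$. When $m=0$, the Glassey conjecture for Lipschitz solutions thus holds in dimension four and fails in every higher dimension.
\end{abstract}

\section{Introduction}

This paper is concerned with the Cauchy problem
\begin{equation}\label{P}
\left\{
\begin{aligned}
&\T u:=u_{tt}-t^{2m}\Delta u=|u_t|^p\quad\text{in }[0,T)\times\R^n,\\
&u(0,x)=\e f(x),\quad u_t(0,x)=\e g(x),
\end{aligned}
\right.
\end{equation}
where $m\ge0$, $n\ge1$, $p>1$, $\e>0$, and $f,g\in C_0^\infty(\R^n)$ are real valued.

For $n=1$ and $m=1/2$, $\T$ is the Tricomi operator of transonic gas dynamics. For the linear theory we refer to Yagdjian \cite{Yag1,Yag2}, and for the nonlinearity $|u|^p$ to He, Witt and Yin \cite{He}.

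When $m=0$, Glassey \cite{Gla} conjectured that small solutions of \eqref{P} are global exactly for $p>p_G=1+\frac2{n-1}$. Following the work of John \cite{John}, blow-up for $p\le p_G$ was established in all dimensions by Zhou \cite{Zhou}. Global existence for $n=2,3$ is due to Hidano and Tsutaya \cite{HT} and Tzvetkov \cite{Tz}. Hidano, Wang and Yokoyama \cite{HWY} treated radial data for $p<\frac n{n-2}$, with sharp lifespan. Wang \cite{Wang} added some ranges with $p\ge2$ and asked whether the remaining gap can be filled. The nonradial problem for $n\ge4$ is reported as open in \cite{DW}; see also \cite{DLW}.

When $m>0$, a first blow-up result was given by Lucente and Palmieri \cite{LP}. Lai and Schiavone \cite{LS} enlarged the range to $1<p\le p_T$, and Hamouda and Hamza \cite{HH} gave another proof. In \cite{LS} it is conjectured that $p_T$ is critical and that the lifespan estimates are optimal. The lower bound for the lifespan proved there, for $m<2$ and $p>\max\{2,1+n/2\}$, matches the upper bound only if $n=1$. Tsutaya and Wakasugi \cite{TW} obtained lower bounds by the energy method for nondegenerate speeds. We know of no global existence result for \eqref{P} with $m>0$.

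Here we determine all pairs $(n,m)$ for which $p_T$ is critical for Lipschitz solutions, and we prove blow-up above $p_T$. The new obstruction is the following. At a simple zero of $u_t$, the source $|u_t|^p$ has a singularity of order $p$. If the zero set follows an incoming characteristic cone, the solution inherits this singularity, and focusing at the tip costs $\frac{n-1}2$ derivatives. For $m>2$ the degeneracy at $t=0$ costs $\frac{m-2}{2(m+1)}$ more. Loss of regularity at the zeros of a nonsmooth power was observed for heat and Schr\"odinger equations by Cazenave, Dickstein and Weissler \cite{CDW}.

Our existence proof uses the local energy scheme of \cite{HWY,Wang} and, for $n=2$, an argument of Klainerman and Sideris \cite{KS}. The extra half derivative that we need comes from the boundedness of $v\mapsto|v|^p$ on $H^s\cap L^\infty$ for $s<p+\frac12$, due to Kateb \cite{Kat}. We prove a version with general weights, using the $q$-variation of $v'$ in the spirit of Bourdaud, Lanza de Cristoforis and Sickel \cite{BLS}.

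\section{Main Results}

Let $B_R=\{|x|<R\}$ and
\begin{gather*}
\tau=\tau(t)=\frac{t^{m+1}}{m+1},\qquad \mu=\frac m{2(m+1)},\qquad d=\frac{n-1}2,\qquad \ell=(3\mu-1)_+,\\
p_R=d+\ell,\qquad \gamma_T=2-[(m+1)(n-1)-m](p-1).
\end{gather*}
For $n\ge2$, $p_T$ is the zero of $\gamma_T$; for $n=1$, $p_T=\infty$. For $c>0$ we put
\[
L_c(\e)=\begin{cases}
c\,\e^{-2(p-1)/\gamma_T}&\text{if }p<p_T,\\
\exp(c\,\e^{-(p-1)})&\text{if }p=p_T,\\
+\infty&\text{if }p>p_T.
\end{cases}
\]

\begin{Def}
Let $f,g$ be supported in $B_{R_0}$. As in \cite{LS}, an \emph{energy solution} is a distributional solution
\[
u\in C([0,T),H^1)\cap C^1([0,T),H^{2\mu}),\qquad u_t\in L^p_{\rm loc},
\]
of \eqref{P} supported in $\{|x|\le R_0+\tau\}$. We call it \emph{regular} if $u_t\in L^\infty_{\rm loc}([0,T)\times\R^n)$ and $\nabla u\in L^\infty_{\rm loc}((0,T)\times\R^n)$. The \emph{lifespan} $T_\e\ge0$ is the supremum of the existence times of regular solutions.
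\end{Def}

Classical solutions are regular, and regular solutions are unique (Lemma \ref{uniq}). Theorem 1 of \cite{LS} states the following. Suppose that $1<p\le p_T$, $R_0=1$ and
\begin{equation}\label{pos}
c_mf+g\ge0,\qquad c_mf+g\not\equiv0,
\end{equation}
where $c_m>0$ is an explicit constant. Then, for some $C$ and all small $\e$, no energy solution exists beyond $L_C(\e)$.

\begin{thm}\label{T1}
Let $p>p_R$, or let $p$ be an even integer. For all $f,g\in C_0^\infty(\R^n)$ there are $c,\e_0>0$ such that $T_\e\ge L_c(\e)$ for $0<\e\le\e_0$. The solution is of class $C^1$ for $t>0$.
\end{thm}

\begin{thm}\label{T2}
Let $1<p<p_R$, with $p$ not an even integer. There are $f,g\in C_0^\infty(B_1)$ satisfying \eqref{pos} such that $T_\e=0$ for every rational $\e>0$.
\end{thm}

\begin{cor}
For $n\ge2$, the statement ``for every $p>p_T$ and all $f,g\in C_0^\infty$, $T_\e=\infty$ for small $\e$'' holds if and only if $p_T\ge p_R$, that is, exactly in the cases
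\[
n=2;\qquad n=3,\ m\le2+2\sqrt3;\qquad n=4,\ m\le\tfrac12.
\]
Under \eqref{pos}, the lifespan estimates of \cite{LS} are sharp whenever $p_R<p\le p_T$. This covers all $1<p\le p_T$ if $n\le2$, or if $n=3$ and $m\le2$.
\end{cor}

Theorem \ref{T2} concerns the boundedness of the gradient. In the next result the blow-up cannot be removed by passing to weak solutions. We say that the regular solution \emph{blows up completely} if $0<T_\e<\infty$, $u_t$ is unbounded on $[0,T_\e)\times\R^n$, and no energy solution on a longer interval coincides with $u$ on $[0,T_\e)$.

\begin{thm}\label{T3}
\begin{enumerate}[label=(\roman*)]
\item Let $m\ge0$, let $p\ge3$ be an odd integer, and let $n>2p+1+\frac2{p-1}$. For every $k$ there are radial data $(u,u_t)(0)$ in $C_0^\infty(B_1)$, arbitrarily small in $C^k$, whose solution blows up completely before $t=1$.
\item Let $m=0$, $p=3$ and $n\ge11$. Let $f,g\in C_0^\infty$ be radial, with $f=|x|^2$ and $g=1-|x|^2$ on $B_2$. For every small $\e>0$ the solution blows up completely before $t=1$.
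\end{enumerate}
\end{thm}

On the other hand, the theorem of \cite{LS} is optimal, in every dimension, as a statement about all data satisfying \eqref{pos}. For $m=0$ the following is contained in \cite{HWY}.

\begin{thm}\label{T4}
Let $n\ge3$ and $1<p<\frac n{n-2}$. Let $f,g\in C_0^\infty$ be radial and vanish near the origin. For some $c>0$ and all small $\e$, there is an energy solution on $[0,L_c(\e))$.
\end{thm}

\begin{rem}
For $m=0$ and $n=4$, Theorem \ref{T1} gives global existence for all $p>5/3$ without symmetry. Theorem \ref{T3} shows that $u_{tt}-\Delta u=|u_t|^3$ has small blowing-up solutions for $n\ge9$, although $p_G\le5/4$. For odd $p\ge5$ its condition reads $n\ge2p+2$, while Theorem \ref{T1} gives global existence for $2\le n\le2p$.
\end{rem}

\begin{rem}
We do not treat the endpoint $p=p_R$. Nor do we decide, for $p_T<p<p_R$, whether general small data have global energy solutions that are not regular. Theorem \ref{T4} shows that such a continuation is possible for some data.
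\end{rem}

\section{Local existence}

A \emph{backward cone} is a set $\{t\ge0,\ |x-x_0|+\tau\le R\}$. In it, a solution of $\T u=F$ is determined by $F$ and by the data on the base. Let $\D F$ be the solution with zero data at $t=0$, and let $|D|=\sqrt{-\Delta}$.

For $z>0$ and $w=-iz$, define through the modified Bessel functions
\[
\omega_0(z)=\sqrt{2w/\pi}\,K_{\frac12+\mu}(w),\qquad \omega_1(z)=\sqrt{2w/\pi}\,K_{\frac12-\mu}(w).
\]
By \cite[Sections 9.6 and 9.7]{AS}, $\omega_j=e^{iz}(1+O(1/z))$ at infinity, and for all $l\ge0$
\begin{gather}
\omega_0'=i\omega_1-\frac\mu z\omega_0,\qquad \omega_1'=i\omega_0+\frac\mu z\omega_1,\label{rec}\\
|(z\p_z)^l(e^{-iz}\omega_0)|\lesssim\min(z,1)^{-\mu},\qquad |(z\p_z)^l(e^{-iz}\omega_1)|\lesssim\min(z,1)^{\mu}.\label{symb}
\end{gather}
Set $k(z,z')=\Re\big(\omega_0(z)\overline{\omega_1(z')}\big)$ and $k^\sharp(z,z')=\Im\big(\omega_1(z)\overline{\omega_1(z')}\big)$. Both are bounded for $z'\le z$. The next lemma is a form of the representation in \cite{Yag2}.

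\begin{lem}\label{lin}
If $\T u=F$ and the data vanish at $t_1\ge0$, then
\[
(u_t,t^m|D|u)(t)=\int_{t_1}^t(t/s)^{m/2}\,(k,k^\sharp)\big(\tau(t)|D|,\tau(s)|D|\big)F(s)\,ds.
\]
At frequency $\rho$ the symbols in this integral are $O\big(\jb{\tau(t)\rho}^\mu\jb{\tau(s)\rho}^{-\mu}\big)$, for all $s,t>0$.
\end{lem}

\begin{proof}
If $F=0$, the pair $(W,H)=(t^{-m/2}\hat u_t,t^{m/2}\rho\hat u)$ solves $W'=-H-\frac\mu zW$, $H'=W+\frac\mu zH$ in the variable $z=\tau\rho$. By \eqref{rec}, so does $(\omega_0,-i\omega_1)$, and $\Re(\omega_0\bar\omega_1)\equiv1$. Hence $(k,k^\sharp)(\cdot,z')$ is the solution equal to $(1,0)$ at $z'$. The bound follows from \eqref{symb} and $(t/s)^{m/2}=(z/z')^\mu$.
\end{proof}

Write $\n{v}_w=\n{w(|D|)v}_2$. The following lemma is proved in the Appendix.

\begin{lem}\label{comp}
Let $w:[0,\infty)\to[1,\infty)$ be continuous and nondecreasing, with $w(\theta\rho)\le\theta^{s_0}w(\rho)$ for $\theta\ge1$. If $s_0<p+\frac12$, or if $p$ is an even integer, then for real $v$
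\[
\n{|v|^p}_w\le C(n,p,s_0)\n{v}_\infty^{p-1}\n{v}_w.
\]
\end{lem}

\begin{lem}\label{uniq}
Let $u^1,u^2$ solve $\T u=|u_t|^p$ in a backward cone, with the same data on its base. If $u^1_t,u^2_t$ are bounded in $L^\infty\cap H^\mu$, then $u^1=u^2$ in the cone.
\end{lem}

\begin{proof}
Let $F=|u_t^1|^p-|u_t^2|^p$ in the cone and $F=0$ outside. Since $\mu<\frac12$, indicator functions of balls are uniformly bounded multipliers on $H^\mu$, so $F$ is bounded in $H^\mu$. Let $\delta(t)$ be the $L^2$ norm of $u_t^1-u^2_t=\p_t\D F$ on the section of the cone. The symbol in Lemma \ref{lin} is both $O(1+t^{m/2}\rho^\mu)$ and $O((t/s)^{m/2})$. Hence
\begin{equation}\label{two}
\delta(t)\lesssim\int_0^t\delta(s)\,ds+t^{1+m/2},\qquad t^{-m/2}\delta(t)\lesssim\int_0^ts^{-m/2}\delta(s)\,ds.
\end{equation}
By the first inequality $t^{-m/2}\delta$ is bounded, and by the second it vanishes.
\end{proof}

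Let $\sigma\ge1$ satisfy $\sigma+\ell<p+\frac12$. The value $\sigma=1$ is always allowed, and for even $p$ we drop the upper restriction. Choose $\nu\in[0,\mu]$ with $\nu>3\mu-1$ and, unless $p$ is even, $\sigma+\nu<p+\frac12$. Put
\[
w_t(\rho)=\jb\rho^\sigma\min\{\jb\rho,1+1/\tau\}^\nu .
\]
Let $u^0$ be the solution of the linear problem with the data of \eqref{P}.

\begin{lem}\label{loc}
For $t$ in a bounded interval,
\begin{equation}\label{key}
\n{(\p_t,t^m\nabla)\D|v|^p(t)}_{w_t}\lesssim t\sup_{s\le t}\n{v(s)}_\infty^{p-1}\n{v(s)}_{w_s}.
\end{equation}
Suppose the iterates $v_{j+1}=u_t^0+\p_t\D|v_j|^p$ are bounded on $[0,T]$ in $L^\infty$ and in $\n{\cdot}_{w_t}$. Then they converge to $u_t$, where $u$ solves \eqref{P} and $u_t,t^m\nabla u\in C([0,T],H^\sigma)$.
\end{lem}

\begin{proof}
We have $w_t\approx\jb\rho^{\sigma+\nu}\jb{\tau\rho}^{-\nu}$. So the operator in Lemma \ref{lin} maps $\n\cdot_{w_s}$ to $\n\cdot_{w_t}$ with norm $O((t/s)^{(m+1)(\mu-\nu)})$. The exponent is less than $(m+1)(1-2\mu)=1$, and Lemma \ref{comp} gives \eqref{key}.

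The norms $\delta_j=\n{v_{j+1}-v_j}_2$ satisfy \eqref{two}, with $\delta_{j+1}$ on the left and $\delta_j$ on the right. The first inequality gives $\delta_j\lesssim t^{m/2}$ after finitely many steps, and then the second gives $\sum_j\delta_j<\infty$ uniformly. Continuity in time follows from Lemma \ref{lin} and dominated convergence.
\end{proof}

By \eqref{key}, the iterates are bounded for small $T$, or for fixed $T$ and small $\e$, as soon as $\n{v_j}_\infty\lesssim\e+\n{v_j}_{H^\sigma}$. We use this in two cases:
\begin{enumerate}[label=(\alph*)]
\item $\sigma>n/2$;
\item $\sigma=1$, $n\ge3$, and the iterates are radial and agree near the origin with a fixed function of size $O(\e)$.
\end{enumerate}
Case (b) rests on the radial inequality \cite[Lemma 2.1]{Wang}
\begin{equation}\label{strauss}
|v(x)|\lesssim|x|^{1-n/2}\jb x^{-1/2}\n v_{H^1}.
\end{equation}
From a positive initial time the same argument works with $\nu=0$. By Gronwall's lemma, the solution can then be continued as long as $u_t$ stays bounded and (a) or (b) applies.

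\section{Long time existence}

Let $\Lambda=(1-\Delta_{S^{n-1}})^{1/2}$ and $\n v_\H=\n v_{H^\sigma}+\n{\Lambda^\sigma v}_2$, the last term being omitted if $n=1$. Radial Fourier multipliers commute with $\Lambda$. For functions supported in a fixed ball, this norm is equivalent to that of $H^\sigma$.

\begin{lem}\label{Hl}
If in addition $\sigma>n/2$, then $\n{|v|^p}_\H\lesssim\n v_\infty^{p-1}\n v_\H$ and $\jb x^d|v(x)|\lesssim\n v_\H$.
\end{lem}

\begin{proof}
For the first bound apply Lemma \ref{comp} on $\R^n$ and, in local charts, on each sphere $|x|=r$. For the second, fix $\chi\in C_0^\infty(-1,1)$ with $\chi(0)=1$, and $R\ge2$. The map $v\mapsto\chi(r-R)r^dv(r\,\cdot)$ is uniformly bounded from $H^\sigma$ to $H^\sigma_rL^2(S^{n-1})$, by interpolation between integer orders. Hence it maps $\H$ into $H^\sigma(\R\times S^{n-1})\subset L^\infty$. For $|x|\le2$ use Sobolev's embedding.
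\end{proof}

Taking $\tau$ as time variable, define
\begin{gather*}
\K\F(\tau)=\int_0^\tau k(\tau|D|,\tau'|D|)\F(\tau')\,d\tau',\\
\n W_X=\n W_{L^\infty L^2}+\sup_{R>0}R^{-1/2}\n W_{L^2L^2(B_R)}.
\end{gather*}

\begin{lem}\label{LE}
If $n\ge3$ and $\F$ is supported in $B_R$, then $\n{\K\F}_X\lesssim R^{1/2}\n\F_{L^2L^2}$.
\end{lem}

\begin{proof}
For $k=\cos(z-z')$ this is the local energy estimate for the wave equation (\cite{MS}, \cite[Lemma 3.1]{Wang}, and scaling). The same estimate gives $\n{e^{\pm i\tau|D|}G}_X\lesssim\n G_2$ and, by duality,
\[
\sup_\tau\Big\lVert\int_0^\tau e^{\pm i\tau'|D|}\F\,d\tau'\Big\rVert_2\lesssim R^{1/2}\n\F_{L^2L^2}.
\]
If $|c(z)|\lesssim\jb z^{-1}$, Hardy's inequality gives $\n{c(\tau|D|)G}_{L^2(B_R)}\lesssim\min(1,R/\tau)\n G_2$. From this and its dual,
\[
\n{c(\tau|D|)G(\tau)}_X\lesssim\n G_{L^\infty L^2},\qquad \n{c(\tau|D|)\F}_{L^1L^2}\lesssim R^{1/2}\n\F_{L^2L^2}.
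\]
The functions $c_0=\omega_0\mathbf 1_{z\ge1}-e^{iz}$ and $c_1=\omega_1-e^{iz}$ are $O(\jb z^{-1})$. For $z'\le z$,
\[
\omega_0(z)\overline{\omega_1(z')}=e^{i(z-z')}+e^{iz}\overline{c_1(z')}+c_0(z)e^{-iz'}+O(\jb z^{-1}\jb{z'}^{-1}).
\]
The real part of the first term is $\cos(z-z')$. Each of the other three is bounded by composing two of the preceding estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The hypothesis allows us to choose $\sigma>n/2$ in Lemma \ref{loc}. For small $\e$ the solution exists on $[0,1]$, with $\n{(u_t,t^m\nabla u)}_{H^\sigma}\lesssim\e$.

Multiply $u$ by a smooth function of $t$ equal to $0$ for $t\le\frac12$ and to $1$ for $t\ge1$, and keep the name $u$. Put $W=t^{-m/2}u_t$ and $G=t^{m/2}\nabla u$. By Lemma \ref{lin}, $W=\K\F$ with $\F=t^{-3m/2}\T u$. For $t\le1$ we have $\n\F_\H\lesssim\e$, and for $t\ge1$
\begin{equation}\label{a}
\F=a|W|^p,\qquad a=t^{m(p-3)/2}\approx\tau^{\mu(p-3)}.
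\end{equation}
On the support of $\F$ we have $\jb x\lesssim\tau$. Set
\[
\kappa=1+\mu(p-3)-d(p-1)=\frac{\gamma_T}{2(m+1)},\qquad\Theta=\int_{\tau(1)}^{2\tau(T)}\tau^{\kappa-1}d\tau .
\]
It suffices to bound $\n W_\H$ for $1\le t\le T$ when $\e^{p-1}\Theta$ is small, since this condition holds for $T<L_c(\e)$.

\emph{Case $n\ge3$, $p\le3$.} Let $(\psi_R)_{R\ge1}$ be a smooth radial dyadic partition of unity, and let $\tilde\psi_R$ be similar cut-offs equal to $1$ on $\operatorname{supp}\psi_R$. Put
\[
\mathcal N=\n W_{L^\infty\H}+\sup_RR^{-1/2}\n{\tilde\psi_RW}_{L^2\H},
\]
with norms taken up to time $T$. Commuting $\K$ with $\p_x$ and $\Lambda$ in Lemma \ref{LE} and interpolating, we get $\mathcal N\lesssim\sum_RR^{1/2}\n{\psi_R\F}_{L^2\H}$. Since $p\le3$, we have $a\lesssim R^{\mu(p-3)}$ on the support of $\psi_R\F$. Lemma \ref{Hl}, applied to $\tilde\psi_RW$, yields
\[
\mathcal N\lesssim\e+\mathcal N^p\sum_{1\le R\lesssim\tau(T)}R^\kappa\lesssim\e+\Theta\mathcal N^p.
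\]
By continuity, $\mathcal N\lesssim\e$.

\emph{The remaining cases.} Let $d'=\min(d,1)$, and assume that $\n W_\infty\le M\e\tau^{-d'}$ up to some time, with $M$ large. Then $a\n W_\infty^{p-1}\lesssim(M\e)^{p-1}\tau^{\kappa-1}$ if $n\le2$, and $a\n W_\infty^{p-1}\lesssim(M\e)^{p-1}\tau^{-2}$ if $n\ge3$ and $p>3$. For $\e^{p-1}\Theta$ small in terms of $M$, Lemmas \ref{lin} and \ref{Hl} and Gronwall's lemma give
\[
\n W_\H+\n G_2+\tau\n\F_\H+\n\F_{L^1\H}\lesssim\e,
\]
with a constant independent of $M$. It remains to prove $|W|\lesssim\e\tau^{-d'}$ with such a constant. Lemma \ref{Hl} does this for $n=1$, and for $|x|\ge\tau/4$. Let $|x|\le\tau/4$.

Suppose $n\ge3$ and $p>3$. For a small $c>0$, the times $\tau'\ge c\tau$ contribute to $W=\K\F$ at most $C\int_{c\tau}^\tau\n\F_\H\,d\tau'\lesssim\e/\tau$. For $\tau'\le c\tau$ the source is supported in $B_{\tau/4}$. By \eqref{symb}, $k=\Re(e^{i(\tau-\tau')\rho}\beta(\rho))$ with $|(\rho\p_\rho)^l\beta|\lesssim1$. By nonstationary phase, the part of the kernel at frequency $\lambda$ is $O(\lambda^n\jb{\lambda\tau}^{-n-1})$ at distances at most $\tau/2$. Summing over dyadic $\lambda$, these times contribute $O(\tau^{-n}\n\F_{L^1L^1})=O(\e\tau^{-n/2})$.

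Suppose $n=2$, and let $S=\tau\p_\tau+x\cdot\nabla$. Then $\T Su=(S+\frac2{m+1})\T u$, which for $t\ge1$ is $O(|u_t|^{p-1}(|\p_tSu|+|u_t|))$. As $\sigma\ge1$, the same Gronwall argument in $L^2$ gives $\n{SW}_2+\n{SG}_2\lesssim\e$. The equation implies
\[
\tau\operatorname{div}G+x\cdot\nabla W=SW+\mu W-\tau\F,\qquad\tau\nabla W+(x\cdot\nabla)G=SG-\mu G .
\]
Let $\chi=\chi(x/\tau)$ equal $1$ on $B_{\tau/4}$ and vanish outside $B_{\tau/2}$. Since $\operatorname{curl}G=0$, we obtain
\[
\n{\nabla(\chi G)}_2\le\tfrac12\n{\nabla(\chi W)}_2+C\e/\tau,\qquad\n{\nabla(\chi W)}_2\le\tfrac12\n{\nabla(\chi G)}_2+C\e/\tau.
\]
Hence $\n{\nabla(\chi W)}_2\lesssim\e/\tau$. By Bernstein's inequality,
\[
\n{\chi W}_\infty\lesssim\e\sum_{\lambda\text{ dyadic}}\min\{\lambda,\tau^{-1},\lambda^{1-\sigma}\}\lesssim\e\tau^{-1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Case (b) of Lemma \ref{loc} gives a solution of size $O(\e)$ up to a time $t_1>0$ that depends only on the support of the data. Cut off in $[t_1/2,t_1]$ as above. We solve $W=\K\F$ among radial functions supported in $\{|x|\le R_0+\tau\}$ with $\mathcal N=\n W_X+\n{\nabla W}_X\le C\e$.

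Apply Lemma \ref{LE} to $\F$ and $\nabla\F$ on every dyadic annulus, and use \eqref{strauss} and $p<3$. The nonlinear term is bounded by
\[
C\mathcal N^p\Big(\sum_{R\le1}R^{1-(n-2)(p-1)/2}+\sum_{1\le R\lesssim\tau(T)}R^\kappa\Big)\lesssim\Theta\mathcal N^p.
\]
Differences are estimated in $X$ in the same way, so the map is a contraction when $\e^{p-1}\Theta$ is small. The fixed point has $u_t\in C([0,T],H^1)\subset L^p_{\rm loc}$.
\end{proof}

\section{Blow-up by focusing}

From now on $n\ge3$. For a radial function $u$ let $r=|x|$, $\xi=\tau+r$, $\eta=\tau-r$, and
\[
P,Q=\tfrac12r^dt^{-m/2}(u_t\pm t^mu_r),\qquad U=P+Q=r^dt^{-m/2}u_t .
\]
A direct computation gives
\begin{equation}\label{sys}
\p_\eta P=c_1Q+N,\qquad\p_\xi Q=c_2P+N,\qquad N=\tfrac14r^dt^{-3m/2}\T u,
\end{equation}
where $c_1=-\frac12(\frac dr+\frac\mu\tau)$ and $c_2=\frac12(\frac dr-\frac\mu\tau)$. Conversely, a solution of \eqref{sys} determines $u$ up to a constant. For solutions of \eqref{P} we have $N=b|U|^p$, where $b=\frac14ar^{-d(p-1)}$ and $a$ is as in \eqref{a}. We write $\C=\{\xi\le\xi_0\}$ for the backward cone with tip at $\tau=\xi_0$.

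\subsection{Zeros along a characteristic}

\begin{lem}\label{constr}
Let $\xi_0=3\tau(1)$. There are $t_1\in(0,1)$, $\delta>0$ and a segment $\Gamma=\{\xi=\xi_0,\ \eta\in J\}$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For small $\e$ there are radial data in $C_0^\infty(B_5)$, of size $O(\e)$ in every $C^k$, for which the following holds. Any regular solution that takes these data on $B_4$ and exists beyond $t=1$ is smooth near $\C\cap\{0<t<t_1\}$. On $\Gamma$ it satisfies $U=0$, and its derivative from inside $\C$ satisfies $\p_\xi U<0$.
\item If $p$ is odd, there are radial data with the same support and size, and a radial $C^2$ function $\bar u$ on $\{\xi\le\xi_0+\delta/2\}$ that takes these data, as follows. The defect $\E=|\bar u_t|^p-\T\bar u$ is nonnegative, and it vanishes in $\C$ and for $t\le t_1$. Moreover $\E\gtrsim(\xi-\xi_0)^p$ for $\xi>\xi_0$ and $\eta\in J$.
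\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: a background solution.} Let $y'=-2n\e t^{2m}+|y|^p$ with $y(1)=0$. For small $\e$, $y$ exists on $[0,4]$, and $y\approx\e(1-t)$ on $[0,1]$. The function $u^*=-\e|x|^2+\int_0^ty$ solves the equation; we mark its quantities by a star. The boundary of $\C$ meets $t=1$ at $\eta_*=-\tau(1)$. We choose small constants $L$, $\delta$, $\e$, in this order, and let
\[
\mathcal R=[\xi_0-L,\xi_0+\delta]\times[\eta_*-L,\eta_*-\delta].
\]
On $\mathcal R$ we have $U^*\ge0$ and $\p_\xi U^*\le-c\e$. Define $t_1$ by $\tau(t_1)=\tau(1)-L/4$, and put $J=[\eta_*-4\delta,\eta_*-3\delta]$.

Take $\chi\in C_0^\infty(\eta_*-5\delta,\eta_*-2\delta)$ with $0\le\chi\le1$ and $\{\chi=1\}=J$, such that $1-\chi=e^{-1/\operatorname{dist}(\eta,J)}$ near $J$. The function $Y=\e^{-1}(1-\chi)U^*(\xi_0,\cdot)$ satisfies $|Y^{(j)}|\lesssim Y^{1-\theta}$ for all $j$ and all $\theta\in(0,1)$.

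\emph{Step 2: a Goursat problem.} We solve \eqref{sys} with $U=\e Y$ on $\xi=\xi_0$, in one of two ways.
\begin{itemize}
\item For (i), we work in $\mathcal R\cap\C$ with $N=b|U|^p$, and prescribe $P=P^*$ on $\eta=\eta_*-L$.
\item For (ii), we work in $\mathcal R$ with $N=bU^p$, and prescribe $P=P^*$ on $\eta=\eta_*-\delta$.
\end{itemize}
Integration along characteristics gives a contraction for small $L$. Since $\e Y-U^*(\xi_0,\cdot)=O(\e\delta)$, the perturbation $(P-P^*,Q-Q^*)$ is $O(\e\delta)$. By \eqref{sys} and its $\xi$-derivative, the $\xi$-derivative of the perturbation is $O(\e\delta+\e^p)$. Hence
\begin{equation}\label{sign}
\p_\xi U\le-c\e/2,\qquad U\approx\e(Y+\xi_0-\xi)\quad\text{for }\xi\le\xi_0.
\end{equation}
The perturbation vanishes for $\eta\le\eta_*-5\delta$ in case (i), and for $\eta\ge\eta_*-2\delta$ in case (ii).

\emph{Step 3: the perturbation is smooth on $t=t_1$, and $O(\e)$ in every $C^k$.} In case (ii) this is clear, because the system is smooth.

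In case (i), first replace $Y$ by $Y+\varkappa$ with a small $\varkappa>0$, so that $U>0$ and the solution is smooth. Divide $P,Q,U,N$ by $\e$, and let $\varrho=Y+\varkappa+\xi_0-\xi\approx U$. We claim that, uniformly in $\varkappa$ and $\e$, the derivatives $\p_\eta^j(P,Q)$ are bounded and $|\p_\eta^jU|\lesssim\varrho^{1-\theta}$ for all $\theta\in(0,1)$.

Suppose this holds up to order $j$. As $p>1$, the chain rule gives
\[
\p_\eta^iN=O(\varrho)\quad(i\le j),\qquad\p_\eta^{j+1}N=O(|\p_\eta^{j+1}U|+\varrho).
\]
So $\p_\eta^{j+1}P=\p_\eta^j(c_1Q)+O(\varrho)$ is bounded. It differs from its value at $\xi_0$ by $O(\varrho)$, because $\p_\xi\p_\eta^j(c_1Q)$ is bounded. The equation for $Q$ then yields
\[
|\p_\eta^{j+1}U|\le|Y^{(j+1)}|+C\varrho+C\int_\xi^{\xi_0}|\p_\eta^{j+1}U|\,d\xi',
\]
and Gronwall's lemma closes the induction.

Letting $\varkappa\to0$, we see that $Q$ is smooth on $\xi=\xi_0-L/4$. In the region $\xi\le\xi_0-L/4$ we have $U\gtrsim1$, so there we are solving a smooth characteristic problem with smooth data. This region contains the support of the perturbation on $t=t_1$.

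\emph{Step 4: back to $t=0$.} Cut off the perturbation on $t=t_1$, in the zone $\eta>\eta_*-2\delta$ for (i) and in the zone $\xi>\xi_0+\delta/2$ for (ii). Extend it by zero, add it to $u^*$, and cut off outside a large ball.

Solve backward from $t_1$ with the nonlinearity $\e^p\Phi(u_t/\e)$, where $\Phi$ is smooth, $\Phi(0)=0$, and $\Phi(s)=s^p$ on a large compact subinterval of $(0,\infty)$. For $t\le s$ the symbols in Lemma \ref{lin} are bounded. Hence, for small $\e$, there is a solution on $[0,t_1]$ that is $O(\e)$ in every $H^k$ and differs from the linear solution by $O(\e^p)$.

The backward linear evolution of the perturbed pair $(P,Q)$ is supported in $r\ge\tau(1)$. By \eqref{sys} and Gronwall's lemma it is $O(\e\delta\tau^{-\mu})$. Since $t^{m/2}\approx\tau^\mu$, we obtain
\[
u_t=y(t)+O(\e\delta)+O(\e^p)\approx\e\quad\text{on }[0,t_1]\times B_4 .
\]
So $u$ solves the true equation there. Its values at $t=0$, cut off between $B_4$ and $B_5$, are the required data.

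Statement (i) follows from Lemma \ref{uniq} up to $t_1$, and then from uniqueness for \eqref{sys} and from \eqref{sign}. For (ii), let $\bar u$ be this solution for $t\le t_1$. For $t\ge t_1$, let $\bar u$ be the Goursat solution where $\eta\le\eta_*-\delta$, and $u^*$ elsewhere. In the Goursat region $\E=|\bar u_t|^p-\bar u_t^p$, and \eqref{sign} gives the stated properties.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

For $\gamma=j+\theta$ with $j$ an integer and $0<\theta\le1$, let $[F]_\gamma$ be the $\theta$-H\"older seminorm of $\p_\xi^jF$ in $\xi$. Write $F\in S^\gamma_e$ if $|\p_\xi^iF|\lesssim r^{e-i}$ for $i\le j$ and $[F]_\gamma\lesssim r^{e-\gamma}$, on all segments $\eta=\text{const}$ along which $r$ at most doubles. The class $S^0_e$ is defined by $|F|\lesssim r^e$.

\begin{lem}\label{back}
Let $u$ be a regular solution that is radial in a neighbourhood of $\C$, tip included. Let $0<\gamma\le p$ and $\gamma<d$. For small $\delta$ and $\eta_0>\delta-\xi_0$, we have $P\in S^\gamma_d$ and $Q\in S_d^{\gamma+1}$ in $\{|\xi-\xi_0|\le\delta,\ \eta_0\le\eta<\xi\}$.
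\end{lem}

\begin{proof}
Since $u$ is regular, $P,Q\in S^0_d$. Suppose $P,Q\in S^j_d$ for an integer $j<\gamma$, and let $\theta=\min(1,\gamma-j)$. Then $N=\frac14ar^d|r^{-d}U|^p\in S^j_d$, so $Q\in S_d^{j+1}$ by \eqref{sys}. For $j\ge1$ the first equation gives
\[
\p_\eta\p_\xi^jP=V\p_\xi^jP+F,\qquad V=pb|U|^{p-2}U\in S^\theta_0,\quad F\in S^\theta_{d-j-1}.
\]
Thus $Z=\p_\xi^jP(\xi+h,\eta)-\p_\xi^jP(\xi,\eta)$ satisfies
\[
|\p_\eta Z|\lesssim|Z|+h^\theta r^{d-j-\theta-1}\quad\text{for }r\ge h.
\]
For $j=0$ the same inequality holds, because $N$ is Lipschitz in $U$. At $r=h$ we have $|Z|\lesssim h^{d-j}$. Integrating backward in time and using $j+\theta<d$, we get $|Z|\lesssim h^\theta r^{d-j-\theta}$, that is, $P\in S_d^{j+\theta}$. Induction gives $P\in S^\gamma_d$, and the second equation gives the claim for $Q$.
\end{proof}

We shall find radial data in $C_0^\infty(B_5)$, arbitrarily small in any given $C^k$, such that no regular solution taking them on $B_4$ exists beyond $t=4$.

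This implies the theorem. The equation is invariant under
\begin{equation}\label{scal}
u\mapsto\lambda^{\frac{2-p}{p-1}}u(\lambda t,\lambda^{m+1}(x-x_0)).
\end{equation}
Let $(\e_j)$ list each positive rational infinitely often. By \eqref{scal}, there are data $(f_j,g_j)$, supported in disjoint balls inside $B_{1/2}$ and of $C^j$ norm at most $2^{-j}\e_j$, that exclude regular solutions beyond times tending to $0$. Take $(f,g)=\sum_j\e_j^{-1}(f_j,g_j)$. To obtain \eqref{pos}, add to $f$ a large nonnegative bump that is constant on $B_{1/2}$.

Suppose then that a regular solution exists beyond $t=4$. By Lemma \ref{uniq} it is radial in the cone over $B_4$.

\medskip
\textbf{The case $p<d$.} Take the data of Lemma \ref{constr}(i), and apply Lemma \ref{back} with $\gamma=p$. Since $|q|^p$ is not a polynomial, there is $\psi\in C_0^\infty(-1,1)$ that annihilates the polynomials of degree at most $p+1$ and has $\int|q|^p\psi(q)\,dq=1$. Put
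\[
L_hF=h^{-p}\int F(\xi_0+hq)\psi(q)\,dq .
\]
Let $[F]_p<\infty$, and let $F_0$ be the Taylor polynomial of $F$ at $\xi_0$ of degree less than $p$. Then
\[
|F|^p=|F_0|^p+p\,(|F|^{p-2}F)(\xi_0)\,(F-F_0)+o(|\xi-\xi_0|^p).
\]
If $F(\xi_0)\neq0$, then $|F_0|^p$ is smooth near $\xi_0$. Otherwise it equals $|F'(\xi_0)(\xi-\xi_0)|^p+o(|\xi-\xi_0|^p)$. We apply this to $F=b^{1/p}U$ and use $Q\in S_d^{p+1}$. As $h\to0$,
\[
\p_\eta L_hP=V\,L_hP+b\,\mathbf 1_{\{U=0\}}|\p_\xi U|^p+o(1),
\]
where the coefficients are evaluated at $\xi_0$. The error is bounded on compact subintervals of $\{\eta<\xi_0\}$.

At a time in $(0,t_1)$ the solution is smooth, so $L_hP\to0$ there. The coefficient $V$ is bounded up to the tip, and the source is nonnegative everywhere and positive on $\Gamma$. Hence $\lim_{h\to0}L_hP\ge c>0$ for all $\eta$ beyond $J$, with $c$ independent of $\eta$. But Lemma \ref{back} bounds this limit by $Cr^{d-p}$, which tends to $0$ at the tip. This is a contradiction.

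\medskip
\textbf{The case $d\le p<d+\ell$.} Now $m>2$ and $\alpha:=p+1-3\mu<d$. Fix $\gamma\in(\alpha,d)$ and $\xi_0=1$. Take radial data with $u(0)=0$, and with $u_t(0)=\e(r-1)$ near $r=1$. Let $u^0$ be the linear solution. Tildes will denote the quantities attached to $u-u^0$.

\emph{Step 1: rescaling.} Let $y=|x|-1/h$, $e_h=h^{p-2\mu}$ and
\[
u^h(s,x)=h^{-1-\frac1{m+1}}u(h^{\frac1{m+1}}s,hx),
\]
and define $u^{0,h}$ likewise. Then $\T u^h=e_h|u^h_s|^p$, with data $(0,\e y)$ for bounded $y$. Cutting off the data outside $|y|\le20$ does not affect the set $\{\tau(s)\le2,\ |y|\le10\}$.

For such radial functions the Sobolev norms in $x$ are $h^{-d}$ times those in $y$, and $\n v_\infty\lesssim h^d\n v_{H^1}$. So \eqref{key}, with $\sigma=1$, shows that $Z^h=e_h^{-1}(u^h-u^{0,h})$ has $Z^h_s$ and $s^mZ_y^h$ bounded in $H^1_y$. Also $u_s^h\to\e y$ as $h\to0$. By compactness, $Z_s^h\to Z_s$ locally uniformly in the above set, where
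\[
Z_{ss}-s^{2m}Z_{yy}=|\e y|^p,\qquad Z(0)=Z_s(0)=0.
\]
On the segment $I_h=\{\eta=2h-1,\ |\xi-1|\le h\}$ we have $\tau\approx h$. The bounds just obtained give, on $I_h$,
\begin{equation}\label{sup}
\tilde U=h^\alpha r^ds^{-m/2}Z^h_s,\qquad|\tilde P|+|\tilde Q|\lesssim h^\alpha,\qquad h\,b|U|^{p-1}\lesssim e_h .
\end{equation}

\emph{Step 2: a uniform H\"older bound.} Let $|\cdot|_\gamma$ be the $C^\gamma$ norm on $I_h$, after rescaling $I_h$ to unit length. Let $M(h)=[\tilde P]_\gamma$ on $I_h$; by Lemma \ref{back} it is locally bounded for small $h>0$.

Since $u^0_t=\e(r-1)+O(t^{2m+1})$, also after applying $t\p_t$ and $\p_r$, we have $|U^0|_\gamma\lesssim h^{1-\mu}$. Note that $e_hh^{1-\mu}=h^\alpha$. We use the tame estimate $\n{|F|^p}_{C^\gamma}\lesssim\n F_\infty^{p-1}\n F_{C^\gamma}$, valid for $\gamma\le p$, together with \eqref{sys} and \eqref{sup}. They give
\[
h|N|_\gamma\lesssim h^\alpha+e_h(|\tilde P|_\gamma+|\tilde Q|_\gamma),\qquad|\tilde Q|_\gamma\lesssim h^\alpha+|\tilde P|_{(\gamma-1)_+}+h|N|_\gamma .
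\]
Interpolating with \eqref{sup}, we find for any $\theta>0$ and small $h$ that
\[
|\tilde Q|_\gamma+h|N|_\gamma\le\theta h^\gamma M(h)+C_\theta h^\alpha .
\]
The $\xi$-range of $I_h$ increases with $h$. Integrating the equation for $\tilde P$ backward from a small $h_0$, we get
\[
M(h)\le M(h_0)+\int_h^{h_0}\big(C\theta M(h')+C_\theta h'^{\,\alpha-\gamma}\big)\frac{dh'}{h'}.
\]
With $C\theta<\gamma-\alpha$ this gives $M(h)\lesssim h^{\alpha-\gamma}$, and so $|\tilde U|_\gamma\lesssim h^\alpha$.

In the limit, $Z_s$ is $C^\gamma$ along an outgoing characteristic segment that crosses the curve $y=-\tau(s)$. By scaling, $Z_s$ is a power of $s$ times a function of $y/\tau(s)$. Hence $Z_s(1,\cdot)$ is $C^\gamma$ near $y=-\tau_*$, where $\tau_*=\tau(1)$.

\emph{Step 3: the limit is less regular.} By Lemma \ref{lin}, $Z_s(1,\cdot)=\mathfrak m(|D|)|\e y|^p$. As $\rho\to\infty$,
\[
\mathfrak m(\rho)=\int_0^1s^{-m/2}k(\tau_*\rho,\tau(s)\rho)\,ds=C\rho^\ell\big(\Re(e^{i\tau_*\rho}\bar A)+o(1)\big),
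\]
where $C>0$ and $A=\int_0^\infty\omega_1(z)z^{-3\mu}dz$. This integral converges absolutely, since $2\mu<1<3\mu$. Rotating the contour to the imaginary axis, where $\omega_1>0$, shows that $A\ne0$.

Away from the origin, the Fourier transform of $|y|^p$ is a nonzero multiple of $\rho^{-p-1}$, because $p$ is not even. Take $0\le\hat\psi\in C_0^\infty(1,2)$ with $\hat\psi\not\equiv0$. By the Riemann--Lebesgue lemma,
\[
\int Z_s(1,-\tau_*+hq)\overline{\psi(q)}\,dq=(C'+o(1))h^\alpha,\qquad C'\ne0.
\]
All moments of $\psi$ vanish, and $Z_s(1,\cdot)$ has polynomial growth. So Step 2 makes the left side $O(h^\gamma)$, which is impossible as $\gamma>\alpha$. This completes the proof of Theorem \ref{T2}.\qed

\subsection{Proof of Theorem \ref{T3}}

\begin{lem}\label{crit}
Let $p\ge2$ and $0<\alpha<\beta:=d-\frac1{p-1}$. Let $\bar u$ be a radial $C^2$ function on a cone $\{\xi\le\xi_0+\delta\}$, and put $\E=|\bar u_t|^p-\T\bar u$. Assume that $\E\ge0$, that $\E=0$ in $\C$, and, if $m>0$, that $\E=0$ for small $t$. Assume also that, for some $\eta_2<\xi_0$ and all small $h$,
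\begin{equation}\label{mass}
\iint_{\xi_0<\xi<\xi_0+h,\ \eta<\eta_2}\E\,d\xi\,d\eta\gtrsim h^{\alpha+1}.
\end{equation}
Then, for radial $C_0^\infty$ data that agree with those of $\bar u$, the regular solution blows up completely before the tip of $\C$.
\end{lem}

\begin{proof}
Start the iteration in Lemma \ref{loc} from a radial cut-off of $\bar u_t$. All iterates equal $\bar u_t$ in $\C$, so case (b) applies before the tip. We obtain a radial regular solution $u$, equal to $\bar u$ in $\C$. Before the tip it can be continued as long as $u_t$ is bounded.

\emph{Step 1: $u$ does not reach the tip.} Suppose that it does. Fix $\theta\in(\alpha/\beta,1)$ and consider the strip
\[
\xi_0\le\xi\le\xi_0+h,\qquad\eta_0\le\eta\le\xi_0-h^\theta .
\]
There $r\approx\xi_0-\eta\gtrsim h^\theta$ and $\tau<\xi_0$. Let tildes denote the quantities attached to $u-\bar u$. By Lemma \ref{uniq} we can choose $\eta_0$ so that $\tilde P=0$ on $\eta=\eta_0$; if $m=0$, we extend everything by zero to $t<0$. Also $\tilde Q=0$ on $\xi=\xi_0$. With the bounded coefficient $V=pb|\bar U|^{p-2}\bar U$,
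\[
\p_\eta\tilde P=V\tilde P+(c_1+V)\tilde Q+E,\qquad\p_\xi\tilde Q=V\tilde Q+(c_2+V)\tilde P+E .
\]
Since $|x+y|^p-|x|^p-p|x|^{p-2}xy\gtrsim|y|^p$ for $p\ge2$, we have $E\gtrsim b|\tilde U|^p+r^d\E$. Put
\[
I(\eta)=\int_{\eta_0}^\eta\!\int E\,d\xi\,d\eta',\qquad A(\eta)=\sup_{\eta'\le\eta}\int|\tilde P(\xi,\eta')|\,d\xi .
\]
The second equation gives $|\tilde Q|\lesssim A/r+I'$ and $\tilde Q\ge-CA/r$. Therefore
\[
\int_{\eta_0}^\eta\!\int r^{-1}|\tilde Q|\,d\xi\,d\eta'\lesssim h^{1-\theta}(A+I).
\]
For small $h$, the first equation now gives $A\lesssim I$ and $\int\tilde P\,d\xi\gtrsim I$. Since $\int\tilde Q\,d\xi\ge-Ch^{1-\theta}I$, it follows that $\int\tilde U\,d\xi\gtrsim I$. By H\"older's inequality,
\[
I'\gtrsim(\xi_0-\eta)^{-d(p-1)}h^{1-p}I^p.
\]
Integrating from $\eta_2$ to $\xi_0-h^\theta$ yields $I(\eta_2)\lesssim h^{1+\theta\beta}$. This contradicts \eqref{mass}, because $\theta\beta>\alpha$.

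Hence $u_t$ becomes unbounded at a time $T^*$ before the tip. This happens outside $\C$, and so near a point $(T^*,r_*)$ with $r_*>0$.

\emph{Step 2: there is no continuation.} Suppose that an energy solution extends $u$ beyond $T^*$. Its spherical means satisfy \eqref{sys} with $P,Q\in L^2_{\rm loc}$ and $N\in L^1_{\rm loc}$, and $N\ge b|U|^p$ by Jensen's inequality. Take a small characteristic triangle that contains $(T^*,r_*)$ in its interior. On its base $P$ and $Q$ are bounded.

By \eqref{sys}, $\sup_\xi|Q|$ is integrable in $\eta$, and $\sup_\eta|P|$ is integrable in $\xi$. So, with integrals starting on the base,
\[
P=\int N\,d\eta+O(1),\qquad Q=\int N\,d\xi+O(1).
\]
On almost every characteristic, the corresponding integral $Z$ is therefore finite and satisfies $Z'\ge c(Z-C)_+^p$, with uniform constants. Such a function is bounded at any fixed distance from the end of its interval. Hence $U$ is bounded near $(T^*,r_*)$, a contradiction.
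\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) The function in Lemma \ref{constr}(ii) satisfies \eqref{mass} with $\alpha=p$, and the condition on $n$ says that $p<\beta$. Apply Lemma \ref{crit} and rescale by \eqref{scal}.

(ii) For small $\e$, the smooth equation $\bar u_{tt}-\Delta\bar u=\bar u_t^3$ has a smooth solution on $[0,2]$ with the given data. In the cone over $B_2$,
\[
\bar u_t=\e(1-r^2+2nt-nt^2)+O(\e^3t).
\]
Take $\xi_0=1$. Then $\bar u_t\ge0$ in $\C$, so $\E=|\bar u_t|^3-\bar u_t^3\ge0$ vanishes there. For $h/4\le r-1\le h/2$ and $0\le t\le h/(8n)$ we have $\bar u_t\le-\e h/8$. Thus \eqref{mass} holds with $\alpha=4$. Since $4<\beta=\frac{n-2}2$ for $n\ge11$, Lemma \ref{crit} applies.
\end{proof}

\appendix
\section{Proof of Lemma \ref{comp}}

Assume $\n v_\infty\le1$. Fix $s\in(s_0,p+\frac12)$ and an integer $N\ge2p+1$. Let $\Delta_h^N$ be the $N$-th forward difference. We first prove, for $n=1$, that
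\begin{equation}\label{diff}
\n{\Delta_h^N|v|^p}_2\lesssim B:=\n{\min(1,h|D|)^sv}_2 .
\end{equation}
Let $z=\sum_{\lambda\le1/h}v_\lambda$ be the low frequency part of a real Littlewood--Paley decomposition. Then $|z|\lesssim1$ and $\n{|v|^p-|z|^p}_2\lesssim B$. For $q\ge1$ and $\lambda\le1/h$,
\begin{equation}\label{lp}
\n{v_\lambda}_{2q}\lesssim\big((h\lambda)^{-s}B\big)^{1/q}.
\end{equation}

\emph{A pointwise bound.} Put $b_1=h|z'(x)|$. For $2\le j\le N$ put $b_j=h^j\sup_{[x,x+Nh]}|z^{(j)}|$ and $q_j=\min(p,N/j)$. All $b_j$ are bounded. We claim that
\begin{equation}\label{pt}
|\Delta_h^N|z|^p(x)|\lesssim b_1^p\min(1,b_1/|z(x)|)^{N-p}+\sum_{j=2}^Nb_j^{q_j}.
\end{equation}
Let $\theta=\max_j(b_j/|z(x)|)^{1/j}$. If $\theta$ is small, then $|z|\approx|z(x)|$ on $[x,x+Nh]$, and the chain rule bounds the left side by $C|z(x)|^p\theta^N$. Otherwise $|z|\lesssim\max_jb_j$ on this interval, and the left side is at most $C\max_jb_j^p$. In both cases \eqref{pt} follows by considering the maximizing index.

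\emph{The terms with $j\ge2$.} We have $jq_j\ge2p>s$. Bernstein's inequality, in its version with a local supremum, and \eqref{lp} give
\[
\n{b_j}_{2q_j}\lesssim\sum_{\lambda\le1/h}(h\lambda)^j\n{v_\lambda}_{2q_j}\lesssim B^{1/q_j}.
\]

\emph{The first term.} Let $J$ range over the components of $\{z'\ne0\}$, and let $M_J=\sup_J|z'|$. Substituting $y=z(x)$, we bound the integral over $J$ of the square of this term by
\[
h^{2p}M_J^{2p-1}\int_\R\min(1,hM_J/|y|)^{2(N-p)}dy\lesssim h^{2p+1}M_J^{2p}.
\]
Since $z'$ tends to $0$ at the ends of $J$, we have $M_J\le\sum_\lambda\operatorname{osc}_Jv_\lambda'$. Treating $|J|\le1/\lambda$ and $|J|>1/\lambda$ separately,
\[
\sum_J(\operatorname{osc}_Jv_\lambda')^{2p}\lesssim\lambda\n{v_\lambda'}_{2p}^{2p}+\lambda^{1-2p}\n{v_\lambda''}_{2p}^{2p}\lesssim\lambda^{2p+1}\n{v_\lambda}_{2p}^{2p}.
\]
By Minkowski's inequality and \eqref{lp},
\[
\Big(\sum_Jh^{2p+1}M_J^{2p}\Big)^{\frac1{2p}}\lesssim B^{1/p}\sum_{\lambda\le1/h}(h\lambda)^{(p+\frac12-s)/p}\lesssim B^{1/p}.
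\]
This proves \eqref{diff}.

If $p$ is even, take any $s>s_0$ and any integer $N>s$, and define $b_1$ with a supremum as well. Leibniz's rule gives $|\Delta_h^Nz^p|\lesssim\sum_{j=1}^Nb_j^{N/j}$. The estimate used above for $j\ge2$ then applies to every term, with $q_j=N/j$.

\emph{Conclusion.} For general $n$, apply \eqref{diff} on the lines parallel to each axis and average over $0<h<1/\lambda$. By Plancherel's theorem,
\[
\n{\mathbf 1_{|D|>\lambda}|v|^p}_2^2\lesssim\n{\min(1,|D|/\lambda)^sv}_2^2 .
\]
Integrate this against the measure $d(w^2)(\lambda)$ and add $w(0)^2\n{|v|^p}_2^2$. The lemma follows because
\[
\int_0^\infty\min(1,\rho/\lambda)^{2s}d(w^2)(\lambda)\lesssim\sum_{j\ge0}2^{-2sj}w(2^j\rho)^2\lesssim w(\rho)^2.\eqno\square
\]

\end{document}
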